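\documentclass[runningheads]{llncs}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\realc}{{\underline{c}}}
\newcommand{\reals}{\bar{s}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Udis}{U^{\mathrm{dis}}}
\newcommand{\Rdis}{R^{\mathrm{dis}}}
\newcommand{\Rcan}{R^{\mathrm{can}}}
\newcommand{\Out}{\mathcal{O}}

\title{Optimal Disclosure of Action Space with General Outcomes: Characterization and Tight Welfare Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Optimal Disclosure of Action Space with General Outcomes}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study an agent who chooses which feasible actions to disclose before a principal designs a revenue-optimal contract, in the verifiable-cost model of Deng and Li. They solved the agent's problem for binary outcomes and proved that welfare under optimal disclosure is at least $1/e$ of the first-best surplus. We solve the problem for every finite outcome space with unrestricted contracts. The agent's optimal utility is the largest gap between surplus and revenue among feasible action sets. It is also the value of a concave program over paths of outcome distributions, and it admits a multiplicative FPTAS. We then determine all payoff pairs that optimal disclosure can produce. Relative to the first-best surplus, they form the triangle with vertices $(1/e,1/e)$, $(1/2,1/2)$ and $(1,0)$, with the last vertex removed. In particular, the optimal welfare guarantee is $2/e$. When the positive expected rewards of base actions differ by a factor of at most $L$, the worst-case ratio of first-best surplus to revenue is $\ln L+\ln\ln L+e-1+o(1)$. The characterization and the guarantees extend to compact outcome spaces when payoffs are defined through near-optimal contracts.
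\end{abstract}

\section{Introduction}
\label{sec:introduction}
In the hidden-action model of contracting \cite{Holmstrom79,GH83}, the payment needed to induce an action depends on the alternatives available to the agent. An agent who controls what the principal believes about these alternatives therefore has a say in her own pay. Deng and Li \cite{DL26} model this as \textit{strategic disclosure of action space}. The agent presents a set of actions, the principal takes it at face value and offers an optimal contract, and the agent best-responds within the presented set. If costs cannot be verified, the agent captures the whole first-best surplus $S^*$. If they can, every disclosed action must be feasible, so the agent may have to burn surplus in order to raise her share of it.

For verifiable costs, Deng and Li characterize optimal disclosure when outcomes are binary or contracts must be linear. An action is then just a reward and a cost, and a disclosure is a curve in the plane. They also prove, for general outcomes, that the agent can secure $S^*/e$, so that welfare is at least $S^*/e$. In one of their examples welfare equals $2S^*/e$.

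This leaves two questions. First, what should the agent disclose when the principal can pay differently for each outcome? Rewards and costs no longer determine the answer, as two instances that agree on them can have values differing by a factor close to $e$ (Example~\ref{ex:signals}). Second, how much surplus does optimal disclosure destroy, and how is the rest divided? In this paper, we answer both.

\subsection{Main Results}
Throughout, costs are verifiable and contracts are subject only to limited liability. Let $\Udis$ and $\Rdis$ be the agent's utility and the principal's revenue under an optimal disclosure.

We first characterize optimal disclosure for any finite outcome space. The value $\Udis$ is the maximum, over feasible action sets, of the best surplus in the set minus the optimal revenue from it (Theorem~\ref{thm:gap}). An optimal disclosure exists and can be built from a path of outcome distributions along which no probability decays faster than $e^{-t}$. The best path solves a concave program (Theorem~\ref{thm:path}), which reduces to the program of \cite{DL26} for binary outcomes. With $k$ actions of positive reward the agent can obtain $(1-1/k)\Udis$, and this factor is optimal (Theorem~\ref{thm:finite}). We also give a multiplicative FPTAS (Theorem~\ref{thm:fptas}).

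Our main result on payoffs (Theorem~\ref{thm:triangle}) is that every optimal disclosure satisfies
\[
0<\Rdis\le \Udis,\qquad \Udis+\Rdis\le S^*\le \Udis+(e-1)\Rdis,
\]
and that these are the only restrictions on $(\Udis,\Rdis)/S^*$. It follows that
\[
\Udis+\Rdis\ge \frac2e\,S^*.
\]
This doubles the welfare guarantee of \cite{DL26}, for binary as well as general outcomes, and is tight.

We also sharpen the revenue guarantee. Let $L$ be the ratio between the largest and smallest positive expected rewards of base actions. For binary outcomes, \cite{DL26} places the worst-case value of $S^*/\Rdis$ between $\ln L+1$ and $\frac{e^2}{e-1}(\ln L+1)$. We show that it is $\ln L+\ln\ln L+e-1+o(1)$, for both binary and general outcomes (Theorem~\ref{thm:revenue}).

With infinitely many outcomes the principal need not have an optimal contract. If payoffs are defined as limits along near-optimal continuous contracts, all of these results except the algorithm hold for compact metric outcome spaces (Theorem~\ref{thm:compact}).

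Proofs not given in the main text appear in the appendix.

\subsection{Related Work}
\textbf{Strategic disclosure.}
The model is due to Deng and Li \cite{DL26}. We build on their equal-revenue cost curves, their use of the principal's revenue as an optimization variable, and their logarithmic change of variables. A note in their paper announces further results for general outcomes, to appear in a revision. The note does not state those results, so our comparisons are with the September 2026 version.

\textbf{Technology design.}
Garrett, Georgiadis, Smolin and Szentes \cite{GGSS23} let the agent choose her technology with no lower bound on costs. They find an optimal design that uses only binary distributions and gives each party $1/e$. Condorelli and Szentes \cite{CS20} obtain the same payoffs for a buyer who chooses her value distribution before a seller sets a price. This payoff pair is a vertex of our triangle. Thus no feasibility constraint can make the relative welfare loss larger than in the unconstrained problem.

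\textbf{Robust contract design.}
In the model of Carroll \cite{Carroll15}, an adversary adds actions to a known set in order to lower the principal's revenue. Peng and Tang \cite{PT24}, and independently Kambhampati, Toikka and Vohra \cite{KTV24}, find the optimal randomized contract. Two ideas used in \cite{PT24} reappear here. One is to integrate the agent's utility along linear contracts. The other, related to a construction in \cite{Carroll15}, is to cap the revenue from an action by adding its mixtures with the zero outcome. In our setting such mixtures may be infeasible or too costly. We therefore allow mixtures with arbitrary distributions, and show that these account for every feasible way of capping revenue. The passage from single steps to a path is the Euler polygon argument familiar from viability theory \cite{Aubin91}.

\textbf{Algorithmic contract design.}
We use two arguments of D\"utting, Roughgarden and Talgam-Cohen. Linear contracts extract a $1/k$ fraction of the surplus from $k$ actions \cite{DRT19}, and approximate incentives can be made exact by moving a contract slightly toward the reward function \cite{DRT21}.

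\section{Model and Preliminaries}
\label{sec:model}
We recall the verifiable-cost model of \cite{DL26}. The outcome space is finite except in Section~\ref{sec:compact}.

\subsection{Environment and Feasible Actions}
Each outcome $o\in\Out$ has a reward $r(o)\in[0,1]$. For a function $w$ on $\Out$ and a distribution $q\in\Delta(\Out)$, we write $w\cdot q$ for the expectation of $w$ under $q$. Inequalities between vectors are coordinatewise. An action $a=(q_a,c_a)\in\Delta(\Out)\times[0,\infty)$ has reward $r(a):=r\cdot q_a$ and surplus $s(a):=r(a)-c_a$.

An instance specifies a closed set $F_B$ of base actions, containing a null action $a_0$ with $r(a_0)=c_{a_0}=0$. The agent can randomize and can waste effort, so the feasible action space $F$ is obtained from the convex hull of $F_B$ by raising costs arbitrarily. The set $F$ is closed (Appendix~\ref{app:closed}). The minimum cost
\[
\realc(q):=\min\{c:(q,c)\in F\}
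\]
is convex in $q$, with $\realc(q)=+\infty$ for infeasible $q$. The first-best surplus is $S^*:=\max_{a\in F}s(a)$. We assume $S^*>0$ to exclude the trivial case.

\subsection{Disclosure and Induced Payoffs}
A \emph{disclosure} is a non-empty closed set $A\subseteq F$. A contract is a function $w:\Out\to[0,\infty)$. The agent's utility from $w$ is
\[
u_A(w):=\max_{a\in A}\,(w\cdot q_a-c_a),
\]
and the maximizers are her best responses. The function $u_A$ is convex, non-decreasing and Lipschitz. The agent breaks ties for the principal, so the revenue $\Rev(w;A)$ is the maximum of $(r-w)\cdot q_a$ over best responses $a$. Define
\[
\Rev(A):=\sup_{w\ge0}\Rev(w;A)\ge0,\qquad S(A):=\max_{a\in A}s(a)=u_A(r).
\]

The principal offers an optimal contract and breaks ties for the agent. Accordingly, $A$ \emph{induces} the pair $(U,R)$ if $R=\Rev(A)$ is attained and $U$ is the maximum of $u_A(w)$ over the contracts that attain it. Since $U+R$ is the surplus of the action played,
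\begin{equation}\label{eq:basic}
U\le S(A)-\Rev(A).
\end{equation}
Let $\Udis$ be the supremum of $U$ over all induced pairs. The set $\{a_0\}$ induces $(0,0)$, so $\Udis\ge0$. A disclosure is \emph{optimal} if it gives the agent $\Udis$. We write $\Rdis$ for the revenue under an optimal disclosure, and our bounds apply to every such disclosure.

\section{Warm-Up: The Gap between Surplus and Revenue}
\label{sec:gap}
Inequality \eqref{eq:basic} can be strict, because the principal may induce an inefficient action. The agent can repair this by making all actions except the efficient one more expensive by the same amount.

\begin{lemma}\label{lem:lift}
Let $A$ be a disclosure, let $a\in A$ have surplus $S(A)$, and let $\Rev(A)\le R\le S(A)$. For some $\eta\ge0$, the disclosure
\[
A':=\{a\}\cup\{(q_b,c_b+\eta):b\in A\}
\]
induces $(S(A)-R,\,R)$.
\end{lemma}

\begin{proof}
For an expected payment $P\ge0$, define
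\begin{equation}\label{eq:gamma}
\gamma(P):=\min\{u_A(w):w\ge0,\ w\cdot q_a=P\}-(P-c_a).
\end{equation}
The minimum is attained, since we may set $w=0$ outside the support of $q_a$ and the remaining contracts form a compact set. The function $\gamma$ is convex and non-negative, and the contract $w=r$ shows that $\gamma(r(a))=0$.

Put $P:=r(a)-R\in[0,r(a)]$ and $\eta:=\gamma(P)$. Under a minimizer in \eqref{eq:gamma}, the action $a$ is a best response in $A'$. It gives the principal $R$ and the agent $S(A)-R$. As $S(A')=S(A)$, by \eqref{eq:basic} it remains to show that $\Rev(A')\le R$.

If $(q_b,c_b+\eta)$ is a best response to $w$ in $A'$, then $b$ is a best response to $w$ in $A$, so it yields revenue at most $R$. Suppose instead that $a$ is a best response in $A'$ at an expected payment $P'<P$. Then $\gamma(P')\le\eta$, and convexity gives
\[
\eta=\gamma(P)\le\frac{r(a)-P}{r(a)-P'}\,\gamma(P')\le\frac{r(a)-P}{r(a)-P'}\,\eta .
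\]
The fraction is less than $1$, so $\eta=0$ and $A'=A$. But then $\Rev(A)\ge r(a)-P'>R$, a contradiction.
\qed
\end{proof}

\begin{theorem}\label{thm:gap}
$\Udis=\sup_A\,\bigl(S(A)-\Rev(A)\bigr)$, where $A$ ranges over all disclosures.
\end{theorem}

\begin{proof}
The upper bound on $\Udis$ is \eqref{eq:basic}. For the lower bound, sets with a negative gap can be ignored since $\Udis\ge0$. For any other set, apply Lemma~\ref{lem:lift} with $R=\Rev(A)$.
\qed
\end{proof}

The value does not depend on the principal's tie-breaking. If we take $R$ slightly above $\Rev(A)$ in Lemma~\ref{lem:lift}, then $a$ is the only action of $A'$ from which the principal can earn $R$.

\section{Optimal Disclosure with General Outcomes}
\label{sec:general}
By Theorem~\ref{thm:gap}, the agent wants a set that contains an action of high surplus and yet yields little revenue. In this section, we show that one-parameter families of actions suffice for this purpose, however many outcomes there are.

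\subsection{Path Representation}
We say that an action $b$ \emph{blocks} an action $a$ at level $\rho$ if, for some $\lambda\in[0,1)$,
\begin{equation}\label{eq:block}
q_b\ge\lambda q_a\qquad\text{and}\qquad c_b\le c_a-(1-\lambda)(r(a)-\rho).
\end{equation}
Taking $\lambda=0$ shows that $a_0$ blocks any action $a$, including itself, at every level $\rho\ge s(a)$.

\begin{lemma}\label{lem:block}
Suppose that $a,b\in A$ and that $b$ blocks $a$ at level $\rho$. If $a$ is a best response to $w$, then $(r-w)\cdot q_a\le\rho$.
\end{lemma}

\begin{proof}
Since $w\ge0$, we have $w\cdot q_a-c_a\ge w\cdot q_b-c_b\ge\lambda w\cdot q_a-c_a+(1-\lambda)(r(a)-\rho)$. Rearrange and divide by $1-\lambda$.
\qed
\end{proof}

A blocking action must be blocked in its turn, which leads to a chain of actions. Paths are the continuous limit of such chains.

\begin{definition}
A \emph{path} is a map $q:[0,\infty)\to\Delta(\Out)$ such that $e^tq(t)$ is coordinatewise non-decreasing in $t$. For a path $q$, let
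\[
y(t):=r\cdot q(t),\qquad z(t):=y(0)-\int_0^t y(\tau)\,d\tau,\qquad G_q(t):=z(t)-\realc(q(t)).
\]
The path \emph{supports} a pair $(U,R)$ with $R\ge0$ if
\begin{equation}\label{eq:support}
G_q(t)\ge U+R(1-t)\qquad\text{for all }t\ge0.
\end{equation}
\end{definition}

On a path, $q(t+h)=e^{-h}q(t)+(1-e^{-h})p$ for some distribution $p$, so paths are $2$-Lipschitz in the $\ell_1$ norm. By the Arzel\`a--Ascoli theorem, every sequence of paths has a subsequence converging locally uniformly to a path. Moreover, $y(t)\ge e^{-t}y(0)$, and integrating this inequality gives
\begin{equation}\label{eq:zy}
z(t)\le e^{-t}y(0)\le y(t).
\end{equation}
Condition \eqref{eq:support} says exactly that the actions
\begin{equation}\label{eq:curve}
b(t):=(q(t),c(t)),\qquad c(t):=z(t)-U-R(1-t),
\end{equation}
all belong to $F$. Note that $s(b(0))=U+R$ and $c'(t)=R-y(t)$.

\subsection{Optimal Path}
We first turn a path into a disclosure, and then extract a path from an arbitrary disclosure.

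\begin{lemma}\label{lem:sufficient}
If a path supports $(U,R)$ and $U\ge0$, then some disclosure induces $(U',R)$ with $U'\ge U$.
\end{lemma}

\begin{proof}
Let $A\subseteq F$ be the closure of $\{b(t):t\ge0\}$. Fix $h>0$ and put $\lambda=e^{-h}$. We have $q(t+h)\ge\lambda q(t)$ and
\[
c(t+h)=c(t)-\int_t^{t+h}y(\tau)\,d\tau+Rh\le c(t)-(1-\lambda)y(t)+Rh.
\]
Thus $b(t+h)$ blocks $b(t)$ at level $Rh/(1-\lambda)$. If $b(t_n)$ converges to some $b\in A$, then the actions $b(t_n+h)$ have bounded costs. Any of their limit points lies in $A$ and blocks $b$ at the same level. Hence $\Rev(A)\le Rh/(1-e^{-h})$ by Lemma~\ref{lem:block}, and letting $h\to0$ gives $\Rev(A)\le R$. Since $S(A)\ge U+R\ge R$, Lemma~\ref{lem:lift} applies.
\qed
\end{proof}

The next lemma is a converse to Lemma~\ref{lem:block}. It shows that whenever revenue is low, blocking actions can be found among the mixtures of disclosed actions.

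\begin{lemma}\label{lem:step}
Let $A$ be a disclosure with $\Rev(A)\le R$. Let $K\subseteq F$ be the smallest closed convex set that contains $A$ and is closed under raising costs. For every $(q,c)\in K$ and $h>0$, there is $(q',c')\in K$ with
\[
q'\ge e^{-h}q\qquad\text{and}\qquad c'=c-(1-e^{-h})\,r\cdot q+Rh.
\]
\end{lemma}

\begin{proof}
Put $\lambda=e^{-h}$ and define $c'$ by the stated formula. Note that $u_K=u_A$.

Fix any contract $w$. For $\mu\in[\lambda,1]$, let $w_\mu:=\mu w+(1-\mu)r\ge0$ and $f(\mu):=u_A(w_\mu)$. The function $f$ is convex and Lipschitz. Wherever it is differentiable, $f'(\mu)=-(r-w)\cdot q_b$ for any best response $b$ to $w_\mu$. This response yields revenue $\mu(r-w)\cdot q_b\le R$, so $f'(\mu)\ge-R/\mu$. Integrating over $[\lambda,1]$ gives
\begin{equation}\label{eq:envelope}
u_A(w)\ge u_A(w_\lambda)-Rh\ge w_\lambda\cdot q-c-Rh=\lambda w\cdot q-c'.
\end{equation}

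Now consider
\[
C:=\{(x,v)\in\mathbb{R}^{\Out}\times\mathbb{R}: x\le p\text{ for some }p\text{ with }(p,v)\in K\}.
\]
This set is convex, and it is closed because $\Delta(\Out)$ is compact. We must show that $(\lambda q,c')\in C$. If not, strict separation gives $w\in\mathbb{R}^{\Out}$ and $\beta\in\mathbb{R}$ with
\[
\lambda w\cdot q-\beta c'>\sup_{(x,v)\in C}(w\cdot x-\beta v).
\]
As $C$ is closed under lowering $x$ and raising $v$, we have $w\ge0$ and $\beta\ge0$. As $v\ge0$ on $C$, the strict inequality survives a small increase of $\beta$. So we may assume $\beta>0$ and rescale to $\beta=1$. The right-hand side is then $u_A(w)$, which contradicts \eqref{eq:envelope}.
\qed
\end{proof}

\begin{lemma}\label{lem:necessary}
If $A$ is a disclosure with $\Rev(A)\le R$, then some path supports $(S(A)-R,\,R)$.
\end{lemma}

\begin{proof}
Let $(q_0,c_0)\in A$ have surplus $S(A)$, and fix $h>0$. Iterating Lemma~\ref{lem:step} gives actions $(q_j,c_j)\in F$ such that
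\begin{equation}\label{eq:chain}
q_{j+1}\ge e^{-h}q_j,\qquad c_{j+1}=c_j-(1-e^{-h})\,r\cdot q_j+Rh\qquad(j\ge0).
\end{equation}
Write $q_{j+1}=e^{-h}q_j+(1-e^{-h})p_j$ with $p_j\in\Delta(\Out)$. Then
\[
q^h(jh+\tau):=e^{-\tau}q_j+(1-e^{-\tau})p_j,\qquad\tau\in[0,h],
\]
defines a path. Along some sequence $h\to0$, these paths converge locally uniformly to a path $q$ with $q(0)=q_0$.

Fix $t$ and take $j=\lfloor t/h\rfloor$. Then $q_j\to q(t)$. Summing \eqref{eq:chain} gives a Riemann sum, so $c_j\to c_0-\int_0^ty(\tau)\,d\tau+Rt$. Since $F$ is closed, this limit is at least $\realc(q(t))$. Therefore $G_q(t)\ge y(0)-c_0-Rt=S(A)-Rt$.
\qed
\end{proof}

\begin{theorem}\label{thm:path}
An optimal disclosure exists, and
\begin{equation}\label{eq:program}
\Udis=\max_{\text{\rm paths }q,\ R\ge0}\ \inf_{t\ge0}\ \bigl(G_q(t)+R(t-1)\bigr).
\end{equation}
The domain of this program is convex and its objective is jointly concave in $(q,R)$. A number $R$ is the revenue under some optimal disclosure if and only if some path supports $(\Udis,R)$.
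\end{theorem}

\begin{proof}
By \eqref{eq:basic} and Lemma~\ref{lem:necessary}, every induced pair is supported. By Lemma~\ref{lem:sufficient}, every supported pair has $U\le\Udis$. This proves \eqref{eq:program} with a supremum.

Take pairs $(U_n,R_n)$ supported by paths $q^n$, with $0\le U_n\to\Udis$. Setting $t=0$ in \eqref{eq:support} gives $R_n\le S^*$. Along a subsequence, $R_n\to R$ and $q^n$ converges locally uniformly to a path $q$. For each $t$, the actions \eqref{eq:curve} converge, and their limit lies in $F$. Thus $q$ supports $(\Udis,R)$. By Lemma~\ref{lem:sufficient}, any supported pair $(\Udis,R)$ is induced. This gives both existence and the last statement.

Finally, a convex combination of paths is a path. For each $t$, the expression $G_q(t)+R(t-1)$ is concave in $(q,R)$, because $z(t)$ is linear in $q$ and $\realc$ is convex.
\qed
\end{proof}

The proof also describes an optimal disclosure. Take the closure of the curve \eqref{eq:curve} for an optimal $(q,R)$, keep $b(0)$, and raise all other costs by the constant from Lemma~\ref{lem:lift}.

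\subsection{Structural Properties}
For a feasible reward $y$, let $\reals(y):=\max\{s(a):a\in F,\ r(a)=y\}$ be the surplus curve of \cite{DL26}. The least cost $y-\reals(y)$ of reward $y$ is convex, non-negative and zero at $0$, hence non-decreasing. By \eqref{eq:zy}, every path therefore satisfies
\begin{equation}\label{eq:projection}
G_q(t)\le\reals\bigl(e^{-t}y(0)\bigr).
\end{equation}
A \emph{binary instance} has two outcomes, with rewards $0$ and $1$. There the path with $y(t)=e^{-t}y(0)$ attains equality in \eqref{eq:projection}, and \eqref{eq:program} becomes the two-variable program of \cite{DL26}. With more outcomes, the surplus curve gives only an upper bound.

\begin{example}\label{ex:signals}
Fix $T>1$ and $\theta=e^{-T}$. Let $\Out=\{o_0,o_1,o_2\}$ with $r(o_0)=0$ and $r(o_1)=1$, and let $\delta_i$ be the point mass on $o_i$. The base actions are $a_0=(\delta_0,0)$, $a_1=(\delta_1,1-\theta)$, and an action $a_2$ with reward $\theta$ and cost $0$. Thus $\reals(y)=\min\{y,\theta\}$ and $S^*=\theta$. We complete the instance in two ways.

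(a) Let $r(o_2)=\theta$ and $q_{a_2}=\delta_2$. The minimum cost of a distribution is $1-\theta$ times its probability of $o_1$. On any path we get $\realc(q(t))\ge e^{-t}\realc(q(0))$, so $G_q(t)\le e^{-t}G_q(0)\le e^{-t}S^*$. Taking $t=1$ in \eqref{eq:program} gives $\Udis\le S^*/e$.

(b) Let $r(o_2)=0$ and $q_{a_2}=\theta\delta_1+(1-\theta)\delta_2$. Consider the path
\[
q(t)=\begin{cases}
e^{-t}\delta_1+(1-e^{-t})\delta_2,&t\le T,\\
e^{T-t}q_{a_2}+(1-e^{T-t})\delta_0,&t\ge T,
\end{cases}
\]
which runs from $a_1$ to $a_2$ and then turns toward $a_0$. It has $G_q(t)=\min\{\theta,e^{-t}\}\ge\theta(1-t/T)$. Taking $R=\theta/T$ gives $\Udis\ge(1-1/T)S^*$.
\end{example}

\subsection{Finite Disclosures and Computation}
The optimal disclosure above is in general a continuum. The next theorem gives the exact worst-case loss from disclosing finitely many actions. It does not depend on the number of outcomes or base actions.

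\begin{theorem}\label{thm:finite}
For every $k\ge1$, some disclosure with at most $k$ actions of positive reward and one action of zero reward gives the agent at least $(1-1/k)\Udis$. For each $k$, the factor $1-1/k$ cannot be improved.
\end{theorem}

If we fix $\lambda$ in \eqref{eq:block}, blocking becomes a linear condition. The best chain of a given length can then be found by linear programming.

\begin{theorem}\label{thm:fptas}
Suppose that $F_B$ is finite and the instance is given by rational numbers. For any $\epsilon\in(0,1)$, a disclosure with $O(\epsilon^{-2})$ actions that gives the agent at least $(1-\epsilon)\Udis$ can be computed in time polynomial in the input length and $1/\epsilon$.
\end{theorem}

\section{Utility and Welfare Implications}
\label{sec:welfare}
In this section, we use the characterization to bound payoffs, first against $S^*$ and then against the canonical model in which $F$ is known to the principal.

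\subsection{Guarantees Relative to First-Best Surplus}
We test an optimal disclosure against two deviations. The first mixes it with the null action, and the second mixes it with a first-best action.

\begin{lemma}\label{lem:down}
If an optimal disclosure induces $(U,R)$, then $R\le U$.
\end{lemma}

\begin{proof}
Let $A$ be the disclosure and $a\in A$ the action played, so that $s(a)=U+R$. For $\epsilon\in(0,1)$, define
\[
B:=\{(1-\epsilon)b+\epsilon a_0:b\in A\},\qquad a':=\bigl(q_a,\ c_a+\epsilon(U+\epsilon R)\bigr).
\]
We claim that $\Rev(B\cup\{a'\})\le(1-\epsilon)R$. If $(1-\epsilon)b+\epsilon a_0$ is a best response to $w$, then $b$ is a best response to $w$ in $A$. The revenue is then
\[
(1-\epsilon)(r-w)\cdot q_b-\epsilon\,w\cdot q_{a_0}\le(1-\epsilon)R.
\]
The remaining action $a'$ is blocked at level $(1-\epsilon)R$ by $(1-\epsilon)a+\epsilon a_0$. Indeed, \eqref{eq:block} holds with $\lambda=1-\epsilon$, since
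\[
c_{a'}-\epsilon\bigl(r(a)-(1-\epsilon)R\bigr)=c_a+\epsilon\bigl(U+R-r(a)\bigr)=(1-\epsilon)c_a.
\]
This proves the claim. By Theorem~\ref{thm:gap},
\[
U\ge s(a')-(1-\epsilon)R=(1-\epsilon)(U+\epsilon R),
\]
that is, $U\ge(1-\epsilon)R$. Let $\epsilon\to0$.
\qed
\end{proof}

\begin{lemma}\label{lem:up}
If an optimal disclosure induces $(U,R)$, then $S^*\le U+(e-1)R$.
\end{lemma}

\begin{proof}
Suppose that $D:=S^*-U-(e-1)R>0$. By Theorem~\ref{thm:path}, some path $q$ supports $(U,R)$. Let $a^+\in F$ have surplus $S^*$. We give $a^+$ a small initial weight $\epsilon\in(0,1)$ and let this weight decay. The released probability returns to the original path, which can then be traversed faster. Formally, let
\[
\beta(t):=1-\epsilon e^{-t},\qquad\sigma(t):=\ln\frac{e^t-\epsilon}{1-\epsilon},\qquad
\tilde q(t):=\epsilon e^{-t}q_{a^+}+\beta(t)\,q(\sigma(t)).
\]
Then $\sigma(0)=0$ and $\sigma'=1/\beta$. Since $e^t\tilde q(t)=\epsilon q_{a^+}+(1-\epsilon)e^{\sigma(t)}q(\sigma(t))$ is non-decreasing, $\tilde q$ is a path.

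We first compare $G_{\tilde q}$ with $G_q$. Let $y,z$ be the functions associated with $q$, and let $\tilde z$ be the counterpart of $z$ for $\tilde q$. The function
\[
\tilde z(t)-\epsilon e^{-t}r(a^+)-\beta(t)z(\sigma(t))
\]
vanishes at $t=0$. Its derivative is $\epsilon e^{-t}\bigl(y(\sigma(t))-z(\sigma(t))\bigr)$, which is non-negative by \eqref{eq:zy}. So the function is non-negative. By convexity, $\realc(\tilde q(t))\le\epsilon e^{-t}c_{a^+}+\beta(t)\realc(q(\sigma(t)))$. Together these give
\begin{equation}\label{eq:mix}
G_{\tilde q}(t)\ge\epsilon e^{-t}S^*+\beta(t)\,G_q(\sigma(t)).
\end{equation}

Next, $G_q(\sigma(t))\ge U+R(1-t)-R(\sigma(t)-t)$ by \eqref{eq:support}, and
\[
0\le\sigma(t)-t=\ln\Bigl(1+\frac{\epsilon(1-e^{-t})}{1-\epsilon}\Bigr)\le\epsilon(1-e^{-t})+\frac{\epsilon^2}{1-\epsilon}.
\]
Substituting into \eqref{eq:mix} and using $\beta\le1$, we obtain
\begin{align}
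G_{\tilde q}(t)&\ge\epsilon e^{-t}S^*+(1-\epsilon e^{-t})\bigl(U+R(1-t)\bigr)-\epsilon R(1-e^{-t})-\frac{\epsilon^2R}{1-\epsilon}\nonumber\\
&=U+R(1-t)+\epsilon\Bigl(De^{-t}+R\bigl(e^{-t}(e-1+t)-1\bigr)\Bigr)-\frac{\epsilon^2R}{1-\epsilon}.\label{eq:firstorder}
\end{align}

We now replace the two nonlinear terms by their tangents at $t=1$. For all $t\ge0$,
\begin{equation}\label{eq:tangents}
e^{-t}\ge\frac1e+\frac1e(1-t),\qquad e^{-t}(e-1+t)-1\ge\Bigl(1-\frac1e\Bigr)(1-t).
\end{equation}
The first inequality holds by convexity. For the second, let $\psi(t)$ be the left side minus the right side. Then $\psi(1)=\psi'(1)=0$ and $\psi''(t)=e^{-t}(t-(3-e))$. On $[3-e,\infty)$, the function $\psi$ is convex and hence non-negative. On $[0,3-e]$ it is concave, and it is non-negative at both endpoints because $\psi(0)=e+1/e-3>0$. This proves \eqref{eq:tangents}.

By \eqref{eq:firstorder} and \eqref{eq:tangents}, the path $\tilde q$ supports the pair
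\[
\tilde U=U+\frac{\epsilon D}{e}-\frac{\epsilon^2R}{1-\epsilon},\qquad
\tilde R=R+\frac{\epsilon D}{e}+\epsilon\Bigl(1-\frac1e\Bigr)R.
\]
For small $\epsilon$ we have $\tilde U>U=\Udis$, which contradicts Theorem~\ref{thm:path}.
\qed
\end{proof}

For the matching instances we use the following recipe.

\begin{lemma}\label{lem:instances}
Let $\phi:[0,1]\to\mathbb{R}$ be continuous, concave, non-decreasing and differentiable at $1/e$, with $\phi(0)=0$ and $\theta:=\phi'(0)\in(0,\infty)$. Suppose that $R\ge0$ and $\phi(y)\ge U+R(1+\ln y)$ on $(0,1]$, with equality at $y=1/e$. Then the binary instance with surplus curve $\reals=\phi/\theta$ has $S^*=\phi(1)/\theta$, and each of its optimal disclosures induces $(U/\theta,R/\theta)$.
\end{lemma}

\begin{proof}
The cost $y-\phi(y)/\theta$ is convex, non-negative and zero at $0$, so it defines an instance. By \eqref{eq:projection} and its equality case, a pair $(U',R')$ with $R'\ge0$ is supported if and only if $\reals(e^{-t})\ge U'+R'(1-t)$ for all $t\ge0$. The pair $(U/\theta,R/\theta)$ qualifies, and $t=1$ shows that $U'\le U/\theta$. If $U'=U/\theta$, the line must be tangent to $\reals(e^{-t})$ at $t=1$, which determines $R'$. Now apply Theorem~\ref{thm:path}.
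\qed
\end{proof}

\begin{theorem}\label{thm:triangle}
Every optimal disclosure satisfies
\begin{equation}\label{eq:triangle}
0<\Rdis\le\Udis,\qquad\Udis+\Rdis\le S^*\le\Udis+(e-1)\Rdis.
\end{equation}
Conversely, if $0<R\le U$ and $U+R\le1\le U+(e-1)R$, then there is a binary instance in which every optimal disclosure induces $(US^*,RS^*)$.
\end{theorem}

\begin{proof}
Welfare is at most $S^*$, and the other two weak inequalities are Lemmas~\ref{lem:down} and~\ref{lem:up}. If $\Rdis=0$, they give $\Udis=S^*$, so some path has $G_q(t)\ge S^*>0$ for all $t$. This is impossible, since $G_q(t)\le z(t)\le e^{-t}$.

For the converse, let $\ell(y):=U+R(1+\ln y)$ and $\kappa:=\frac{1-U-R}{(e-2)R}\in[0,1]$. Since $U\ge R$, we have $e^{-U/R}\le1/e$. Define
\[
\phi(y):=\begin{cases}
Re^{U/R}\,y,&0\le y\le e^{-U/R},\\
\ell(y),&e^{-U/R}\le y\le1/e,\\
(1-\kappa)\ell(y)+\kappa\bigl(U+R(ey-1)\bigr),&1/e\le y\le1.
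\end{cases}
\]
The lines $Re^{U/R}y$ and $U+R(ey-1)$ are the tangents to $\ell$ at $e^{-U/R}$ and $1/e$. Hence $\phi$ is continuously differentiable, concave and increasing, and $\phi\ge\ell$ with equality at $1/e$. Finally, $\phi(1)=U+R+\kappa(e-2)R=1$. Apply Lemma~\ref{lem:instances}.
\qed
\end{proof}

\begin{corollary}\label{cor:welfare}
Every optimal disclosure satisfies
\[
\Udis+\Rdis\ge\frac2e\,S^*.
\]
Equality holds exactly when $\Udis=\Rdis=S^*/e$, and this occurs in a binary instance.
\end{corollary}

\begin{proof}
By \eqref{eq:triangle}, $S^*\le\Udis+(e-1)\Rdis\le e\Udis$, which recovers the bound $\Udis\ge S^*/e$ of \cite{DL26}. Therefore
\[
(e-1)(\Udis+\Rdis)=\bigl(\Udis+(e-1)\Rdis\bigr)+(e-2)\Udis\ge S^*+\frac{e-2}{e}S^*=\frac{2(e-1)}{e}S^*.
\]
Equality forces $\Udis=S^*/e$ and hence $\Rdis=S^*/e$. This pair arises from $\phi(y)=y$ in Lemma~\ref{lem:instances}, which is the linear example of \cite{GGSS23,DL26}.
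\qed
\end{proof}

Near the vertex $(1,0)$ the principal receives almost nothing. Approaching it requires base actions with widely different rewards, and the next theorem quantifies this.

\begin{theorem}\label{thm:revenue}
Suppose that $r(a)\le L\,r(b)$ for all base actions $a,b$ with $r(b)>0$. Let $x_L\ge e$ be the solution of $x-\ln x=\ln L+e-1$. Then every optimal disclosure satisfies
\[
\frac{S^*}{\Rdis}\le x_L\le e+\frac{e}{e-1}\ln L,
\]
and $x_L=\ln L+\ln\ln L+e-1+o(1)$ as $L\to\infty$. The bound is attained for $L=1$. For every $L\ge e^e$, there is a binary instance with three base actions and reward ratio $L$ in which
\[
\frac{S^*}{\Rdis}=\ln L+\ln\ln L+e-1.
\]
\end{theorem}

\subsection{Impacts Relative to Canonical Model}
Let $\Rcan:=\Rev(F)$ be the revenue of a principal who knows $F$. Deng and Li prove $\Rdis\le\Rcan$ for binary outcomes. The gap formula gives a stronger statement for all finite outcome spaces.

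\begin{proposition}\label{prop:canonical}
Every optimal disclosure satisfies $\Udis\ge S^*-\Rcan$ and $\Rdis\le\Rcan$.
\end{proposition}

\begin{proof}
Take $A=F$ in Theorem~\ref{thm:gap}, and then use $\Rdis\le S^*-\Udis$.
\qed
\end{proof}

Thus the agent obtains at least her canonical utility plus the entire welfare loss of the canonical model.

\subsection{Extension to Compact Outcome Spaces}
\label{sec:compact}
Let $\Out$ now be a compact metric space, such as an interval of output levels. Give $\Delta(\Out)$ the weak topology, require $r$ and all contracts to be continuous, and replace $F$ by its closure. Since the principal's supremum need not be attained, we say that $A$ induces $(U,R)$ if
\[
R=\Rev(A)\qquad\text{and}\qquad U=\lim_{\xi\downarrow0}\ \sup\{u_A(w):\Rev(w;A)\ge R-\xi\}.
\]

\begin{theorem}\label{thm:compact}
With these conventions, Theorems~\ref{thm:gap}, \ref{thm:path}, \ref{thm:finite}, \ref{thm:triangle} and~\ref{thm:revenue}, Corollary~\ref{cor:welfare} and Proposition~\ref{prop:canonical} hold for compact metric outcome spaces.
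\end{theorem}

\section{Conclusion}
We characterized optimal disclosure under verifiable costs for general outcomes and unrestricted contracts, and determined the set of payoffs it can produce. At most a $1-2/e$ fraction of the first-best surplus is lost, and the agent receives at least half of what remains. Two finer questions remain open. Our algorithm is polynomial in $1/\epsilon$, and we do not know whether $\Udis$ can be approximated in time polynomial in the input length and $\log(1/\epsilon)$. Also, for $L>1$ we have found the worst-case ratio $S^*/\Rdis$ only up to an additive term that vanishes as $L$ grows.

\begin{thebibliography}{99}

\bibitem{Aubin91}
Aubin, J.-P.: Viability Theory. Birkh\"auser (1991)

\bibitem{Carroll15}
Carroll, G.: Robustness and linear contracts. American Economic Review 105(2), 536--563 (2015)

\bibitem{CS20}
Condorelli, D., Szentes, B.: Information design in the holdup problem. Journal of Political Economy 128(2), 681--709 (2020)

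\bibitem{DL26}
Deng, X., Li, N.: Strategic disclosure of action space in principal-agent contracts. arXiv:2609.25410 (2026)

\bibitem{DRT19}
D\"utting, P., Roughgarden, T., Talgam-Cohen, I.: Simple versus optimal contracts. In: ACM Conference on Economics and Computation (2019). arXiv:1808.03713

\bibitem{DRT21}
D\"utting, P., Roughgarden, T., Talgam-Cohen, I.: The complexity of contracts. SIAM Journal on Computing 50(1), 211--254 (2021)

\bibitem{GGSS23}
Garrett, D.F., Georgiadis, G., Smolin, A., Szentes, B.: Optimal technology design. Journal of Economic Theory 209, 105621 (2023)

\bibitem{GH83}
Grossman, S.J., Hart, O.D.: An analysis of the principal-agent problem. Econometrica 51(1), 7--45 (1983)

\bibitem{Holmstrom79}
Holmstr\"om, B.: Moral hazard and observability. Bell Journal of Economics 10(1), 74--91 (1979)

\bibitem{KTV24}
Kambhampati, A., Toikka, J., Vohra, R.: Randomization and the robustness of linear contracts. Working paper (2024)

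\bibitem{PT24}
Peng, B., Tang, Z.G.: Optimal robust contract design. arXiv:2406.11528 (2024)

\end{thebibliography}

\appendix

\section{Missing Proofs}

\subsection{Closedness of the Feasible Action Space}
\label{app:closed}
Let $(q^n,c^n)\in F$ converge to $(q,c)$. By Carath\'eodory's theorem, $q^n=\sum_i\lambda^n_iq^n_i$ and $c^n\ge\sum_i\lambda^n_ic^n_i$ for a convex combination of $|\Out|+1$ base actions $(q_i^n,c_i^n)$. Pass to a subsequence on which $\lambda_i^n\to\lambda_i$ and $q_i^n\to q_i$ for all $i$. If $\lambda_i>0$, then $c_i^n$ is bounded, so we may also assume $c_i^n\to c_i$ with $(q_i,c_i)\in F_B$. Then $q=\sum_{\lambda_i>0}\lambda_iq_i$ and $c\ge\sum_{\lambda_i>0}\lambda_ic_i$, so $(q,c)\in F$.

\subsection{Proof of Theorem~\ref{thm:finite}}
\begin{proof}
Let $q$ support $(U,R)$ with $U=\Udis$, which is positive by Theorem~\ref{thm:triangle}. Let $b(t)$ be as in \eqref{eq:curve}, and put $v(t):=s(b(t))$ and $d:=U/k$. The function $v$ is continuous with $v(0)=U+R$, and
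\begin{equation}\label{eq:ode}
\frac{d}{dt}\bigl(e^tc(t)\bigr)=e^t\bigl(R-v(t)\bigr).
\end{equation}
If $v(t)\ge R+d$ held for all $t$, then $c(t)$ would eventually be negative. So for $j=0,\dots,k-1$ there is a first time $t_j$ at which $v(t_j)=U+R-jd$, and $0=t_0<\dots<t_{k-1}$.

Fix $j\le k-2$ and put $\lambda=e^{t_j-t_{j+1}}$. We have $q(t_{j+1})\ge\lambda q(t_j)$. On $[t_j,t_{j+1}]$ we have $v\ge v(t_j)-d$, so integrating \eqref{eq:ode} gives
\[
c(t_{j+1})\le\lambda c(t_j)+(1-\lambda)\bigl(R+d-v(t_j)\bigr)=c(t_j)-(1-\lambda)\bigl(y(t_j)-R-d\bigr).
\]
Thus $b(t_{j+1})$ blocks $b(t_j)$ at level $R+d$. The last action $b(t_{k-1})$ has surplus $R+d$, so $a_0$ blocks it at the same level. Hence $A:=\{b(t_0),\dots,b(t_{k-1}),a_0\}$ satisfies $\Rev(A)\le R+d\le U+R=S(A)$. Lemma~\ref{lem:lift} gives a disclosure with utility $U-d$. The raised copy of $b(t_0)$ either equals $b(t_0)$ or is never a best response, so it can be omitted. This leaves $k+1$ actions, one of which has zero reward.

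For tightness we follow \cite{DRT19}. Let $A$ be a disclosure with at most $k$ actions of positive reward. On $[0,1]$, the function $f(\alpha):=u_A(\alpha r)$ is convex and piecewise linear, with at most $k$ pieces of positive slope. Also $f(0)\le0$ and $f(1)=S(A)$. If $b$ is the best response on a piece $[\alpha,\alpha']$, then $f$ increases on that piece by
\[
(\alpha'-\alpha)r(b)\le(1-\alpha)r(b)\le\Rev(A).
\]
So $S(A)\le k\Rev(A)$, and by \eqref{eq:basic} the agent obtains at most $(1-1/k)S^*$. In Example~\ref{ex:signals}(b), $\Udis/S^*\to1$ as $T\to\infty$.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fptas}}
\begin{proof}
Let $\delta:=1/\lceil6/\epsilon\rceil$ and $N:=\delta^{-2}$. Consider the following program in $R\ge0$ and $b_j=(q_j,c_j)$, $j=0,\dots,N$:
\begin{align*}
\max\quad&s(b_0)-R\\
\text{s.t.}\quad&b_j\in F,&&0\le j\le N,\\
&q_{j+1}\ge(1-\delta)q_j,\qquad c_{j+1}\le c_j-\delta\,(r\cdot q_j-R),&&0\le j<N,\\
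&s(b_N)\le R.
\end{align*}
After introducing mixing weights for each constraint $b_j\in F$, this is a linear program of polynomial size.

We first bound its value from below. Take an optimal disclosure, with revenue $R^*\le S^*$. Form the chain \eqref{eq:chain} from it, with $R^*$ in place of $R$ and $e^{-h}=1-\delta$. Its first action has surplus at least $\Udis+R^*$. Since $\delta\le1/2$, we have $h\le\delta+\delta^2$, and so
\[
c_{j+1}\le c_j-\delta\,(r\cdot q_j-R^*)+\delta^2S^*.
\]
Replace $c_j$ by $c_j+j\delta^2S^*$ and set $R:=R^*+2\delta S^*$. The first two lines of constraints then hold. The last holds because $s(b_N)\le S^*-N\delta^2S^*=0$. Using $S^*\le e\Udis$, the value of the program is at least
\[
\Udis-2\delta S^*\ge(1-2e\delta)\Udis\ge(1-\epsilon)\Udis.
\]

Now take an optimal solution of the program and let $A:=\{b_0,\dots,b_N,a_0\}$. At level $R$, each $b_j$ with $j<N$ is blocked by $b_{j+1}$, while $b_N$ and $a_0$ are blocked by $a_0$. Hence $\Rev(A)\le R\le s(b_0)\le S(A)$. Lemma~\ref{lem:lift} gives a disclosure with at most $N+3$ actions and utility $S(A)-R\ge(1-\epsilon)\Udis$. As $A$ is finite, the constant $\eta$ is computed from \eqref{eq:gamma} by a second linear program.
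\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:revenue}}
\begin{proof}
Let $\bar Y:=\sup_{a\in F_B}r(a)$. Every base action satisfies $s(a)\le(LS^*/\bar Y)\,r(a)$. Indeed, either $r(a)=0$ and $s(a)\le0$, or $r(a)\ge\bar Y/L$ and $s(a)\le S^*$. This linear inequality extends to $F$. By \eqref{eq:projection}, every path therefore has $G_q(t)\le LS^*e^{-t}$, and Theorem~\ref{thm:path} gives
\[
\Udis+\Rdis(1-t)\le LS^*e^{-t}\qquad\text{for all }t\ge0.
\]
Put $x:=S^*/\Rdis\ge1$ and take $t=\ln(Lx)$. We obtain $\Udis\le\Rdis\ln(Lx)$. With Lemma~\ref{lem:up}, this yields
\[
x\le\ln(Lx)+e-1.
\]
As $x-\ln x$ is increasing on $[1,\infty)$, it follows that $x\le x_L$. The inequality $\ln x_L\le x_L/e$ gives $x_L\le e+\frac{e}{e-1}\ln L$. The defining equation then shows that $x_L/\ln L\to1$. Hence $\ln x_L=\ln\ln L+o(1)$, which gives the stated expansion.

For $L=1$, take $\phi(y)=y$ in Lemma~\ref{lem:instances}. This instance needs only one non-null base action and has $S^*/\Rdis=e=x_1$.

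For $L\ge e^e$, let $d:=\ln L+\ln\ln L-1\ge\ln L$ and $\theta:=Ld+e$. Then $\theta\ge L\ln L=e^{d+1}$. Define
\[
\phi(y):=\min\{\theta y,\ d+ey\}.
\]
Its only kink is at $1/L<1/e$, so the instance is generated by three base actions, with rewards $0$, $1/L$ and $1$. From $v\ge1+\ln v$ for $v>0$ we get
\[
\theta y\ge e^{d+1}y\ge d+2+\ln y\qquad\text{and}\qquad d+ey\ge d+2+\ln y.
\]
Also $\phi(1/e)=d+1$. Thus Lemma~\ref{lem:instances} applies with $(U,R)=(d+1,1)$, and
\[
S^*/\Rdis=\phi(1)=d+e=\ln L+\ln\ln L+e-1.
\]
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:compact}}
\begin{proof}
Read inequalities between distributions as inequalities between measures. These are preserved under weak limits. The space $\Delta(\Out)$ is compact and metrizable, and $F$ is closed by definition. Expectations of continuous functions are continuous in $q$, so best responses exist. Inequality \eqref{eq:basic} still holds, because $u_A(w)+\Rev(w;A)\le S(A)$ for every $w$. Finiteness of $\Out$ was used in three further places.

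The first is the compactness of the set of paths. Paths are $2$-Lipschitz in the total variation norm, and hence in the bounded-Lipschitz metric, which induces the weak topology. So the Arzel\`a--Ascoli theorem applies as before.

The second is the separation in Lemma~\ref{lem:step}. Replace $\mathbb{R}^{\Out}$ by the space of finite signed measures with the weak* topology. The set $C$ is closed, since $\Delta(\Out)$ is compact and the cone of non-negative measures is closed. The continuous linear functionals on this space are the continuous functions on $\Out$. Hence the Hahn--Banach theorem provides a continuous $w$, and the rest of that proof is unchanged.

The third is the attainment of the minimum in \eqref{eq:gamma}. Define $\gamma$ by an infimum instead. It remains convex and non-negative with $\gamma(r(a))=0$, so the proof that $\Rev(A')\le R$ is unchanged. To approach the claimed payoffs we perturb the contract as in \cite{DRT21}. Given $\xi\in(0,1)$, choose a contract $w$ with $w\cdot q_a=P$ and $u_{A'}(w)\le P-c_a+\xi^2$. Let $w':=(1-\xi)w+\xi r$, and let $b$ be a best response to $w'$ in $A'$. Then
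\[
P-c_a+\xi R=w'\cdot q_a-c_a\le w'\cdot q_b-c_b\le P-c_a+\xi^2+\xi\,(r-w)\cdot q_b.
\]
Therefore $\Rev(w';A')\ge(1-\xi)(R-\xi)$ and $u_{A'}(w')\ge P-c_a=S(A)-R$. Letting $\xi\to0$ and using \eqref{eq:basic} shows that $A'$ induces $(S(A)-R,R)$. So Lemma~\ref{lem:lift} holds.

In the proof of Lemma~\ref{lem:down}, take $a$ to be an action of maximum surplus in $A$. By \eqref{eq:basic} and Theorem~\ref{thm:gap}, its surplus is $U+R$. All other proofs apply as written.
\qed
\end{proof}

\end{document}
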